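# Counting partial Hadamard matrices down to $n^{3/2}$ columns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N_{n,t}$ be the number of $n\times t$ matrices with entries $\pm1$ and pairwise orthogonal rows. An asymptotic formula for $N_{n,t}$ was known for $t/n^3\to\infty$, and the subcubic range was open. We prove an explicit asymptotic formula whenever $t/n^{3/2}\to\infty$. We also determine $N_{n,t}$ up to a factor $\exp(O(n^3/t))$ in the nearly linear range $t\ge Cn\log^2n$.

## 1. Introduction

A *partial Hadamard matrix* is a $\pm1$ matrix with pairwise orthogonal rows. Throughout, the number $t$ of columns is divisible by $4$, which is necessary once there are three rows. The Hadamard conjecture asserts that $N_{t,t}>0$. Constructions are available with nearly $t$ rows [14], but the counting problem is much less well understood. Put
$$d=\binom n2,\qquad M_{n,t}=2^{nt+2d-n+1}(2\pi t)^{-d/2}.$$

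**Previous results.** De Launey and Levin [5] proved that $N_{n,t}\sim M_{n,t}$ for fixed $n$, and their proof works when $t/n^{12}\to\infty$. Canfield, in unpublished work described in [4], extended this to $t/n^4\to\infty$. The best previous result is due to Davis [4]. For large $n$ and $t\ge Cn^3$, he proved
$$\frac{N_{n,t}}{M_{n,t}}=1-\frac1{2t}\binom n3+O\Big(\frac{n^2}t+\frac{n^{5/2}}{t^{3/2}}+\frac{n^6}{t^2}+e^{-cn^2}\Big).$$
He records the asymptotics below exponent $3$ as an open problem.

**New results.** In the following statements $n\ge2$, $4\mid t$, and all constants are absolute.

**Theorem 1.** *There is a constant $C$ such that, for $t\ge Cn^{3/2}$,*
$$N_{n,t}=M_{n,t}\exp\left(-\frac{n(n-1)(2n-1)}{24t}-\frac{n^4}{48t^2}-\frac{n^5}{120t^3}+O\Big(\frac{n^3}{t^2}\Big)\right).$$

This determines $N_{n,t}$ up to a factor $1+o(1)$ whenever $t/n^{3/2}\to\infty$. In particular, the number of columns may be far smaller than the number $d$ of orthogonality constraints.

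**Theorem 2.** *There is a constant $C$ such that, for $t\ge Cn\log^2n$,*
$$N_{n,t}=M_{n,t}\exp\big(O(n^3/t)\big).$$

The proof also describes a typical matrix. The *greedy process* chooses each new row uniformly among the sign vectors orthogonal to all previous rows.

**Theorem 3.** *There are constants $C,c>0$ such that, for $t\ge Cn\log n$, the greedy process produces $n$ rows with probability at least $1-e^{-ct}$. For $t\ge Cn^{3/2}$, its output is within total variation distance $O(n^3/t^2)$ of a uniformly random $n\times t$ partial Hadamard matrix.*

We do not obtain a $1+o(1)$ formula for $t=O(n^{3/2})$, and we make no claim about the Hadamard conjecture.

**Method and credit.** We start from the approach of Caizergues, Durand, Noy, de Panafieu and Ravelomanana [3] to Condorcet winners. They express the outcome of several simultaneous majority votes as a coefficient of a product with one polynomial factor per voter. They localize the resulting Cauchy integral by an aperiodicity lemma, and evaluate it using exponential tilting, convexity and a saddle-point expansion.

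We apply this scheme to the addition of one row. Given $k$ rows, regard column $a_j$ as a voter who casts the ballot $a_j$ or $-a_j$ on $k$ questions. An admissible new row is a choice of signs for which all $k$ votes are tied. This gives a $k$-dimensional integral whose integrand is positive near its saddle points. The $d$-dimensional integral used in [4, 5] has instead an oscillating cubic phase, which is the obstruction at $t\asymp n^3$.

Unlike in [3], the dimension grows and the polynomial is random. Sections 3 and 4 introduce a quantitative aperiodicity condition and use tilting to show that the greedy process preserves it. Section 5 uses complex hypercontractivity to show that matrices violating the condition do not dominate the count. Sections 6 and 7 expand at the saddle point and finish the proofs.

Fourier analysis of signed sums in growing dimension appears in [7, 9], and row-by-row upper bounds for Hadamard matrices appear in [6]. Lemma 7 is a sharp-constant relative, for sufficiently dense sets, of an inequality of Rao and Yehudayoff [13]. The choice of Gaussian variance in Section 6 is suggested by the expectation-consistent approximation of Opper and Winther [11].

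## 2. Notation and standard tools

The letters $C,c$ denote positive absolute constants that may change from line to line. We always assume
$$t\ge C_0\,n\log t, \tag{1}$$
where $C_0$ is sufficiently large. No implied constant depends on $C_0$. The hypothesis of each theorem implies (1) when its constant is large enough.

Let $\mathcal H_k$ be the set of $k\times t$ partial Hadamard matrices, and put
$$P_k=2^{-kt}|\mathcal H_k|,\qquad q=\sqrt{8/(\pi t)}.$$
Then $2^{-nt}M_{n,t}=2^{1-n}q^d$. We write $\mu$ for the uniform probability measure on a discrete cube. For a $k\times t$ sign matrix $A$ with columns $a_1,\dots,a_t$, define
$$S(A)=\{x\in\{\pm1\}^t:Ax=0\},\qquad p(A)=\mu(S(A)),\qquad \alpha=k/t.$$
The *initial segment* $A_i$ consists of the first $i$ rows of $A$. For the empty matrix, $p(A_0)=1$.

For $\theta\in\mathbb R^k$ we write $y_j=y_j(\theta)=\langle a_j,\theta\rangle$. If $A\in\mathcal H_k$, then $\sum_jy_j^2=t|\theta|^2$.

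We use three standard tools.

**(T1) Strong log-concavity** [2, 10]. Suppose a probability measure on $\mathbb R^k$ has density proportional to $e^{-W}$, where $W$ is $C^2$ and $\nabla^2W\succeq\lambda I$ with $\lambda>0$. Then $\operatorname{Var}f\le\lambda^{-1}\mathbb E|\nabla f|^2$ for $f\in C^1$. For $L$-Lipschitz $f$ and $u\ge0$,
$$\mathbb P(f-\mathbb Ef\ge u)\le e^{-\lambda u^2/(2L^2)}.$$

**(T2) Gaussian moments** [8, 12]. Under standard Gaussian measure in any dimension, $\|f-\mathbb Ef\|_8\le C\|\,|\nabla f|\,\|_8$ for $f\in C^1$. Polynomials of degree at most four satisfy $\|f\|_8\le C\|f\|_2$.

**(T3) Beckner's inequality** [1]. For $\omega\in\mathbb C$ and $f:\{\pm1\}^\ell\to\mathbb C$, let
$$T_\omega f(x)=\mathbb E_{x'}\,f(x')\prod_j(1+\omega x_jx'_j).$$
These operators satisfy $T_\omega T_{\omega'}=T_{\omega\omega'}$, and they are contractions on $L^2(\mu)$ when $|\omega|\le1$. For $1<r\le2$,
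$$\|T_{\pm\mathrm i\sqrt{r-1}}\,f\|_{r/(r-1)}\le\|f\|_r.$$

## 3. Adding one row

Let $A$ be any $k\times t$ sign matrix, and let $x_1,\dots,x_t$ be independent signs with means $m_1,\dots,m_t$. Cauchy's formula gives
$$\begin{aligned}\mathbb P(Ax=0)&=[z^0]\prod_j\Big(\frac{1+m_j}2z^{a_j}+\frac{1-m_j}2z^{-a_j}\Big)\\&=\frac1{(2\pi)^k}\int_{[-\pi,\pi]^k}\prod_j(\cos y_j+\mathrm i\,m_j\sin y_j)\,d\theta.\end{aligned} \tag{2}$$

For the rest of this section, $A\in\mathcal H_k$ with $1\le k\le n$. Consider the lattice
$$\Lambda=\Big\{\tfrac\pi2z:\ z\in\mathbb Z^k,\ \textstyle\sum_iz_i\text{ even}\Big\}.$$
Its covolume is $1/\gamma_k$, where $\gamma_k=\frac12(2/\pi)^k$.

The integrand in (2) is $\Lambda$-periodic. Indeed, a shift by $\frac\pi2z\in\Lambda$ changes every $y_j$ by a multiple of $\pi$. It therefore multiplies the integrand by $\exp(\frac{\pi\mathrm i}2\sum_iz_ir_i)$, where the $r_i$ are the row sums of $A$. These sums are even. They are congruent to each other modulo $4$, because any two rows differ in an even number $t/2$ of places. Hence $4\mid\sum_i z_ir_i$.

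### A quantitative aperiodicity condition

Fix $\varepsilon=10^{-8}$ and put $\kappa(\theta)=\prod_i\cos2\theta_i$. This is the mean of $\cos2\langle a,\theta\rangle$ over uniform $a\in\{\pm1\}^k$. Call $A$ **good** if
$$\Delta_A(\theta):=\frac1t\sum_j\cos2y_j-\kappa(\theta)\le\varepsilon\qquad\text{for all }\theta\in\mathbb R^k,$$
and **bad** otherwise. The empty matrix counts as good. Let $D=\{\theta:|\theta|^2\le2\varepsilon\}$. The $\Lambda$-translates of $D$ are disjoint.

**Lemma 4.** *Let $A$ be good.*

*(i) If $\theta\notin\Lambda+D$, then $\sum_j\sin^2y_j\ge\varepsilon t/2$.*

*(ii) If $J\subseteq\{1,\dots,t\}$ and $|J|\le64\varepsilon t$, then $\sum_{j\in J}y_j^2\le t|\theta|^2/500$ for all $\theta$.*

*Proof.* Goodness says that
$$\frac1t\sum_j\sin^2y_j\ge\frac{1-\kappa(\theta)-\varepsilon}2. \tag{3}$$

(i) If the left side is less than $\varepsilon/2$, then $\kappa(\theta)>1-2\varepsilon$. Write $\theta=\frac\pi2z+\theta'$ with $z\in\mathbb Z^k$ and $\|\theta'\|_\infty\le\pi/4$. Positivity of $\kappa(\theta)$ forces $\sum z_i$ to be even. Moreover $1-2\varepsilon<\kappa(\theta')\le e^{-2|\theta'|^2}$, so $\theta'\in D$.

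(ii) By homogeneity, assume $|\theta|^2=10^{-3}$. The inequalities $\cos s\le1-s^2/2+s^4/24$ and $\mathbb E_a\langle a,\theta\rangle^4\le3|\theta|^4$ give $\kappa(\theta)\le1-2|\theta|^2+2|\theta|^4$. In (3), bound $\sin^2y_j$ by $1$ on $J$ and by $y_j^2$ elsewhere. This gives
$$\frac1t\sum_{j\in J}y_j^2\le|\theta|^4+\frac\varepsilon2+\frac{|J|}t\le\frac{|\theta|^2}{500}.\qquad\square$$

### Reduction to a log-concave integral

Define an even function $V$ by
$$V(0)=V'(0)=0,\qquad V''(s)=\sec^2(\min(|s|,1)).$$
Then $V=-\log\cos$ on $[-1,1]$, and $1\le V''\le4$ everywhere. Set
$$Z(A)=\int_{\mathbb R^k}e^{-\sum_jV(y_j)}\,d\theta.$$
We have $0\le V(s)-s^2/2\le Cs^4$. Comparing with the Gaussian $N(0,I/t)$, under which $y_j\sim N(0,\alpha)$, and using Jensen's inequality for the lower bound, we get
$$\tfrac12q^ke^{-Ck^2/t}\le\gamma_kZ(A)\le\tfrac12q^k. \tag{4}$$

**Lemma 5.** *Let $A$ be good. Then:*

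*(a) $p(A)=\gamma_kZ(A)\,(1+O(t^{-10}))$.*

*(b) For uniform $x\in S(A)$ and $h\in\mathbb R^t$ with $\|h\|_\infty\le\frac12$, we have $\mathbb Ee^{\langle h,x\rangle}\le2e^{t\|h\|_\infty^2}$.*

*(c) For uniform $x\in S(A)$ and $j\ne l$, we have $|\mathbb E\,x_jx_l|\le3\alpha$.*

*Proof.* Write $Z=Z(A)$, and let $\nu$ be the probability measure with density $Z^{-1}e^{-\sum V(y_j)}$. It is even and satisfies (T1) with $\lambda=t$. Thus
$$\mathbb E_\nu y_j^2\le\alpha,\qquad \mathbb E_\nu|\theta|^2\le\alpha\le\varepsilon/2.$$
Let $\Omega=\{\theta\in D:\max_j|y_j|\le\frac14\}$. By (T1) and (1),
$$\nu(\Omega^c)\le2te^{-1/(32\alpha)}+e^{-\varepsilon t/4}\le t^{-20}. \tag{5}$$

Define
$$F(\theta)=\prod_{j:\,|y_j|\le1/2}\cos y_j.$$
We first show that
$$\int_\Omega F=Z\,(1+O(t^{-20})),\qquad\int_{D\setminus\Omega}F=O(t^{-10}Z). \tag{6}$$
The first estimate is immediate from (5). For the second, define on $D$
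$$\psi(\theta)=\Big(\sum_j(|y_j|-\tfrac14)_+^2\Big)^{1/2}.$$
At any point of $D$, at most $32\varepsilon t$ summands are nonzero. Apply Lemma 4(ii) to the difference of two points of $D$, with $J$ the union of the two sets of nonzero summands. It shows that $\psi$ is $\sqrt{t/500}$-Lipschitz on $D$. Extend $\psi$ to $\mathbb R^k$ by composing with the nearest-point projection onto $D$, which preserves the Lipschitz constant.

By (T1), each tail of $\psi-\mathbb E_\nu\psi$ is bounded by $e^{-250u^2}$. Since $\psi=0$ on $\Omega$, the lower tail bound gives $\mathbb E_\nu\psi\le1$. The upper tail bound then gives $\mathbb E_\nu e^{16\psi^2}=O(1)$.

For $|s|>\frac12$ we have $V(s)\le2s^2\le8(|s|-\frac14)^2$. Hence $F\le e^{8\psi^2-\sum V(y_j)}$ on $D$. Cauchy–Schwarz and (5) now give the second estimate in (6).

In each of the three integrals below, Lemma 4(i) shows that the complement of $\Lambda+D$ contributes $O(e^{-\varepsilon t/8})$. By (1) and (4), this is $O(t^{-10}\gamma_kZ)$.

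(a) Use (2) with all $m_j=0$. The integrand equals $F$ on $\Omega$ and is at most $F$ in absolute value everywhere. Periodicity and (6) give the claim.

(b) Put $b=\|h\|_\infty$ and $\eta=\operatorname{sech}^2b\ge\frac12$. Exponential tilting gives
$$2^{-t}\sum_{x\in S(A)}e^{\langle h,x\rangle}=\mathbb P(Ax=0)\prod_j\cosh h_j,$$
where the probability is as in (2), with $m_j=\tanh h_j$. The $j$th factor of the integrand has squared modulus at most $1-\eta\sin^2y_j$.

The function $\sin s/\sqrt s$ increases on $(0,1]$, so $1-\eta\sin^2s\le\cos^2(\eta s)$ for $|s|\le1$. Consequently the integrand has modulus at most $F(\eta\theta)$. Also
$$\int_DF(\eta\theta)\,d\theta\le\eta^{-k}\int_DF.$$
Together with (6) and (a), this gives $\mathbb Ee^{\langle h,x\rangle}\le2(\cosh b)^{t+2k}\le2e^{tb^2}$.

(c) The quantity $p(A)\,\mathbb E\,x_jx_l$ is given by the integral in (2) with integrand
$$-\sin y_j\sin y_l\prod_{j'\ne j,l}\cos y_{j'}.$$
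Its modulus is $\Lambda$-periodic, is at most $F$ everywhere, and is at most $2|y_jy_l|F$ on $\Omega$. Since $\mathbb E_\nu|y_jy_l|\le\alpha$, we obtain $|\mathbb E\,x_jx_l|\le2\alpha+O(t^{-10})\le3\alpha$. $\square$

## 4. The greedy process stays good

Run the greedy process until it has $n$ rows or the current matrix is bad. This is possible because $p(A)>0$ for good $A$. Let $\tau$ be the index of the first bad matrix, with $\tau=\infty$ if there is none.

**Lemma 6.** $\mathbb P(\tau\le n)\le e^{-ct}$.

*Proof.* Fix $k\le n$ and $\theta\in\mathbb R^k$. Denote the rows by $x^{(1)},x^{(2)},\dots$, and set
$$y^{(i)}=\sum_{l\le i}\theta_lx^{(l)},\qquad G_i=\Big(\prod_{i<l\le k}\cos2\theta_l\Big)\sum_j\cos2y^{(i)}_j.$$
On the event $\{\tau\ge k\}$ we have $G_k-G_0=t\Delta_{A_k}(\theta)$. The addition formula for cosine gives
$$G_i-G_{i-1}=-b_i\sum_jx^{(i)}_j\sin2y_j^{(i-1)},\qquad b_i=\sin2\theta_i\prod_{i<l\le k}\cos2\theta_l.$$
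The squares of the $b_i$ telescope: $\sum_ib_i^2=1-\kappa(\theta)^2\le1$.

Each increment is linear in the new row. We may therefore apply Lemma 5(b), which holds trivially for the empty matrix, conditionally at each step. For $0\le s\le\frac12$ this yields
$$\mathbb E\big[\mathbf 1_{\{\tau\ge k\}}e^{s(G_k-G_0)}\big]\le2^ke^{ts^2}.$$
Taking $s=\varepsilon/4$ gives
$$\mathbb P\big(\tau\ge k,\ \Delta_{A_k}(\theta)>\varepsilon/2\big)\le2^ke^{-\varepsilon^2t/16}.$$

Every $\Delta_A$ is $\pi\mathbb Z^k$-periodic and has partial derivatives bounded by $4$. So there is a fixed grid of at most $(Ck)^k$ points such that every bad $A\in\mathcal H_k$ has $\Delta_A>\varepsilon/2$ somewhere on the grid. Sum over the grid and over $k\le n$, and use (1). $\square$

Suppose all proper initial segments of $A\in\mathcal H_k$ are good. The process produces $A$ with probability $\prod_{i<k}(2^tp(A_i))^{-1}$, so
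$$2^{-kt}=\mathbb P(\text{the process produces }A)\prod_{i<k}p(A_i). \tag{7}$$
Sum this identity for $k=n$, and use (4) and Lemmas 5(a) and 6. We obtain the lower bound
$$P_n\ge2^{1-n}q^d\,e^{-Cn^3/t}\ge t^{-n^2}. \tag{8}$$

## 5. Bad matrices do not dominate the count

Lemma 6 does not by itself control the uniform measure on $\mathcal H_n$, because a bad matrix might have very many completions. We now bound the number of completions without assuming goodness. In this section we strengthen (1) to
$$t\ge C_0\,n\log^2t. \tag{9}$$
This follows from the hypothesis of Theorem 1 or Theorem 2.

### Orthogonal pairs between two sets

For nonempty $S\subseteq\{\pm1\}^\ell$, define
$$\mu^*(S)=\|T_{1/2}\mathbf 1_S\|_\infty,\qquad L(S)=\log\frac{\mu^*(S)}{\mu(S)},$$
and set $\mu^*(\varnothing)=0$. Thus $\mu^*(S)$ is the largest probability of $S$ under a product measure whose coordinate means are $\pm\frac12$. It is monotone in $S$, and $0\le L(S)\le\log(1/\mu(S))$. Let $q_\ell=\sqrt{8/(\pi\ell)}$.

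**Lemma 7.** *Let $\ell$ be sufficiently large, and let $S,S'\subseteq\{\pm1\}^\ell$ each have measure at least $e^{-\ell/200}$. For independent uniform $x\in S$ and $x'\in S'$,*
$$\mathbb P(\langle x,x'\rangle=0)\le q_\ell\exp\Big(\frac{34L(S)+34L(S')+1}{\ell}\Big)<2q_\ell.$$

*Proof.* Put $f=\mathbf 1_S/\mu(S)$, $g=\mathbf 1_{S'}/\mu(S')$ and $L=L(S)+L(S')\le\ell/100$.

Write the probability as the average of $\mathbb Ee^{\mathrm i\varphi\langle x,x'\rangle}$ over the circle, and divide the circle into four arcs centred at the multiples of $\pi/2$. We have
$$e^{\frac{\pi\mathrm i}2\langle x,x'\rangle}=\mathrm i^\ell\prod_jx_j\prod_jx'_j,\qquad e^{\mathrm i\varphi x_jx'_j}=\cos\varphi\,(1+\mathrm i\,x_jx'_j\tan\varphi).$$
Hence each arc contributes $\frac1{2\pi}\int_{-\pi/4}^{\pi/4}\chi(\varphi)\,d\varphi$, where
$$\chi(\varphi)=\cos^\ell\varphi\cdot\mathbb E_\mu\big[\tilde f\;T_{\mathrm i\tan\varphi}\,\tilde g\big]$$
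for some functions with $|\tilde f|=f$ and $|\tilde g|=g$.

If $\frac14<|\tan\varphi|\le1$, the $L^2$ bound gives
$$|\chi(\varphi)|\le(16/17)^{\ell/2}e^{\ell/200}\le e^{-\ell/40}.$$

If $0<|\tan\varphi|\le\frac14$, put $\omega=4\tan\varphi$ and $r=1+\omega^2$. Factor $T_{\mathrm i\tan\varphi}=T_{1/2}T_{\mathrm i\omega}T_{1/2}$. The kernel of $T_{1/2}$ is symmetric and positive, so Hölder's inequality and (T3) give
$$|\chi(\varphi)|\le\cos^\ell\varphi\;\|T_{1/2}f\|_r\,\|T_{1/2}g\|_r.$$
The nonnegative function $T_{1/2}f$ has mean $1$ and maximum $e^{L(S)}$. Its $L^r$ norm is therefore at most $e^{\omega^2L(S)}$, and similarly for $g$. Since $\omega^2\le17\varphi^2$ in this range,
$$|\chi(\varphi)|\le e^{-(\ell-34L)\varphi^2/2}.$$

Integrating over the four arcs bounds the probability by
$$q_\ell(1-34L/\ell)^{-1/2}+e^{-\ell/40}.$$
Finally, $34L/\ell\le0.34$, $(1-s)^{-1/2}\le e^s$ on $[0,\frac12]$, and $e^{-\ell/40}\le q_\ell/\ell$. $\square$

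### A weak property that almost never fails

Put $B=C_1(n+\log t)$, where $C_1$ is a large absolute constant. Call a $k\times t$ sign matrix $A$ **regular** if $\mu^*(S(A))\le e^Bq^k$.

**Lemma 8.** *With probability at least $1-e^{-t}t^{-n^2}$, all initial segments of a uniformly random $n\times t$ sign matrix are regular.*

*Proof.* Let $J\subseteq\{1,\dots,t\}$ contain each index independently with probability $3/16$. Note that
$$\big|\cos s\pm\tfrac{\mathrm i}2\sin s\big|\le1-\tfrac38\sin^2s=\tfrac{13}{16}+\tfrac3{16}\cos2s.$$
Insert this in (2) and expand the product. Replacing $\theta$ by $2\theta$ preserves averages over the torus, so
$$\mu^*(S(A_k))\le\mathbb E_J\,\mu(S_k^J). \tag{10}$$
Here $S_k^J\subseteq\{\pm1\}^J$ is the set of vectors orthogonal to the restrictions to $J$ of the first $k$ rows.

Fix $J$ with $\ell=|J|\ge t/8$. Call row $i+1$ *exceptional* if
$$\mu(S_i^J)\ge e^{-\ell/200}\quad\text{and}\quad\mu(S^J_{i+1})>2q_\ell\,\mu(S_i^J).$$
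Given the earlier rows, this has probability less than $e^{-\ell/200}$. Otherwise $S_i^J$ and the set of exceptional restricted rows would contradict Lemma 7.

Let $b=\lceil n/\log t\rceil+3200$. The probability of at least $b$ exceptional rows is at most $2^ne^{-tb/1600}$. If there are fewer than $b$, then, since $2q_\ell\le6q<1$,
$$\mu(S_k^J)\le e^{-t/1600}+(6q)^{k-b}\qquad\text{for every }k\le n. \tag{11}$$

By Markov's inequality and (9), for all matrices outside a set of probability
$$e^t\,2^ne^{-tb/1600}\le e^{-t}t^{-n^2},$$
the $J$-probability that $|J|\ge t/8$ and (11) fails is at most $e^{-t}$. Hoeffding's inequality gives $\mathbb P(|J|<t/8)\le e^{-t/128}$. For these matrices, (10) yields
$$\mu^*(S(A_k))\le3e^{-t/1600}+(6q)^{k-b}\le e^Bq^k.$$
The last step uses $e^{-t/1600}\le q^n$ and $b\log t=O(n+\log t)$. $\square$

### Counting completions

For $A\in\mathcal H_k$ with $0\le k\le n$, put $\rho(A)=\max(1,p(A)/q^k)$. Let $R(A)$ be $2^{-(n-k)t}$ times the number of matrices in $\mathcal H_n$ that begin with $A$ and have all their initial segments regular.

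**Lemma 9.** $R(A)\le\rho(A)^{n-k}\,q^{\,d-\binom k2}\exp\big(C(n-k)nB/t\big)$.

*Proof.* The claim is trivial if $k=n$ or $A$ is not regular. Write $(A,x)$ for $A$ with the row $x$ appended, so that $R(A)=2^{-t}\sum_{x\in S(A)}R(A,x)$. By downward induction on $k$, it suffices to prove that
$$2^{-t}\sum_{x\in S(A)}\Big(\frac{\rho(A,x)}{\rho(A)}\Big)^m\le\rho(A)\,q^ke^{CnB/t} \tag{12}$$
for regular $A$, $k<n$ and $0\le m\le n$.

For $u\ge0$, let $S_u=\{x\in S(A):\rho(A,x)>e^u\rho(A)\}$. Every $x\in S_u$ satisfies
$$p(A)\ge p(A,x)>e^u\rho(A)q^{k+1}\ge e^uq\,p(A). \tag{13}$$
Thus, if $S_u$ is nonempty, then $e^u<1/q$ and $p(A)\ge q^{k+1}\ge e^{-t/200}$. Regularity then gives
$$L(S(A))\le2B,\qquad L(S_u)\le B+\log\big(q^k/\mu(S_u)\big).$$

By (13), the proportion of orthogonal pairs in $S(A)\times S_u$ exceeds $e^uq$. If $\mu(S_u)\ge e^{-t/200}$, Lemma 7 therefore gives $\mu(S_u)\le q^ke^{4B-ut/34}$. With $u_0=136B/t$, we have in all cases
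$$\mu(S_u)\le q^ke^{-(u-u_0)t/34}+e^{-t/200}\,\mathbf 1_{\{e^u<1/q\}}.$$

The left side of (12) is at most
$$p(A)e^{mu_0}+\int_{u_0}^\infty me^{mu}\mu(S_u)\,du\le e^{mu_0}\Big(p(A)+\frac{m\,q^k}{t/34-m}\Big)+q^{-n}e^{-t/200}.$$
The last term is at most $q^k/t$ by (9), and $p(A)\le\rho(A)q^k$. This proves (12). $\square$

**Proposition 10.** *Under (9), $P_n\le2q^de^{Cn^2B/t}$. If $t/n^{3/2}$ exceeds a sufficiently large constant, then with probability at least $1-e^{-ct}$ all initial segments of a uniform member of $\mathcal H_n$ are good.*

*Proof.* By Lemma 8 and (8), matrices with an irregular initial segment form a fraction at most $e^{-t}$ of $\mathcal H_n$. Lemma 9 with $k=0$ gives the first claim.

For the second, classify the remaining matrices that have a bad initial segment by the first such segment $A_k$. For $i<k$, Lemma 5(a) and (4) give $p(A_i)\le q^i$. Also $p(A_k)\le p(A_{k-1})$, so $\rho(A_k)\le1/q$. By (7) and Lemmas 6 and 9, these matrices contribute to $P_n$ at most
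$$\sum_{k=1}^n\mathbb E\Big[\mathbf 1_{\{\tau=k\}}R(A_k)\prod_{i<k}p(A_i)\Big]\le e^{-ct}q^{d-n}e^{Cn^2B/t}.$$
Dividing by (8) bounds their proportion by
$$\exp\big(-ct+O(n\log t+n^3/t)\big).$$
This is at most $e^{-ct/2}$ when $t/n^{3/2}$ is large enough. $\square$

## 6. Expansion at the saddle point

For $A\in\mathcal H_k$, the matrix $K=A^{\mathsf T}A/t$ is an orthogonal projection. It satisfies
$$K_{jj}=\alpha,\qquad|K_{jl}|\le\alpha,\qquad\sum_lK_{jl}^2=\alpha.$$
Put $Q(A)=\sum_{j\ne l}K_{jl}^4$.

**Lemma 11.** *Let $k\ge1$, and suppose $t\alpha^3=k^3/t^2$ is at most a sufficiently small constant. For every $A\in\mathcal H_k$,*
$$\gamma_kZ(A)=z_k\big(1+O(Q(A)+\alpha^2)\big),\qquad z_k:=\frac{q^k}2\exp\Big(-\frac{k^2}{4t}-\frac{k^3}{12t^2}-\frac{k^4}{24t^3}\Big).$$

*Proof.* Write $Q=Q(A)$ and
$$\sigma^2=\sum_{j,l}K_{jl}^4=t\alpha^4+Q\le t\alpha^3.$$
Let $\theta\sim N(0,\frac{1-\alpha}tI)$. Then $(y_j)$ has covariance matrix $(1-\alpha)K$, and each $y_j$ has variance $v=\alpha(1-\alpha)$. Define
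$$U(s)=\frac{s^2}{2(1-\alpha)}-V(s),\qquad H=\sum_j\big(U(y_j)-\mathbb EU(y_j)\big).$$
Since $\sum_jy_j^2=t|\theta|^2$,
$$\log\big(\gamma_kZ(A)\big)=\log\frac{q^k}2+\frac k2\log(1-\alpha)+t\,\mathbb EU(y_1)+\log\mathbb Ee^H. \tag{14}$$

*The mean.* For all real $s$,
$$V(s)=\frac{s^2}2+\frac{s^4}{12}+\frac{s^6}{45}+\frac{17s^8}{2520}+O(s^{10}),\qquad V'(s)=s+\frac{s^3}3+O(|s|^5).$$
Hence
$$\begin{aligned}\mathbb EU(y_1)&=\frac{\alpha^2}2-\frac{v^2}4-\frac{v^3}3-\frac{17v^4}{24}+O(\alpha^5)\\&=\frac{\alpha^2}4+\frac{\alpha^3}6+\frac{\alpha^4}{24}+O(\alpha^5).\end{aligned} \tag{15}$$

*Moments of $H$.* Let $h_4(s)=s^4-6vs^2+3v^2$ be the fourth Hermite polynomial for variance $v$, and put $w=U+h_4/12$. Then $w'(s)=O(\alpha^2|s|+|s|^5)$. Write $H=X+Y$, where
$$X=-\frac1{12}\sum_jh_4(y_j),\qquad Y=\sum_j\big(w(y_j)-\mathbb Ew(y_j)\big).$$
Wick's formula has $4!$ pairings for two factors $h_4$, and $\binom42^32^3=12^3$ pairings for three. With $K\circ K$ denoting the entrywise square, it gives
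$$\mathbb EX^2=\frac{(1-\alpha)^4}6\sigma^2,\qquad\mathbb EX^3=-(1-\alpha)^6\operatorname{tr}\big((K\circ K)^3\big).$$
The symmetric nonnegative matrix $K\circ K$ has row sums $\alpha$, hence operator norm $\alpha$. Therefore $|\mathbb EX^3|\le\alpha\sigma^2$.

The vector $(y_j)$ is the image of a standard Gaussian vector under a linear contraction. Thus (T2) gives
$$\|X\|_8=O(\sigma),\qquad\|Y\|_8\le C\Big\|\sum_jw'(y_j)^2\Big\|_4^{1/2}=O\big(\sqrt{t\alpha^5}\big)=O(\sqrt\alpha\,\sigma).$$
Next, $\mathbb E[h_4(y_j)\mid y_l]=(K_{jl}/\alpha)^4h_4(y_l)$. Since $w(s)-w(0)=O(\alpha^2s^2+s^6)$, we also have $\mathbb E[h_4(y_l)w(y_l)]=O(\alpha^5)$. Together these give $\mathbb EXY=O(\alpha\sigma^2)$.

Combining these estimates, and using $2\sqrt\alpha\,\sigma^3\le\alpha\sigma^2+\sigma^4$, we find
$$\mathbb EH^2=\frac{\sigma^2}6+O(\alpha\sigma^2),\qquad\mathbb EH^3=O(\alpha\sigma^2+\sigma^4),\qquad\|H\|_8=O(\sigma). \tag{16}$$

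*An exponential moment.* For $0\le\beta\le2$, tilt the law of $\theta$ by $e^{\beta H}$. The tilted law is even. Since $U''\le\alpha/(1-\alpha)$, it satisfies (T1) with $\lambda=t/2$. In particular, $\mathbb E_\beta y_j^2=O(\alpha)$ and $\mathbb E_\beta y_j^6=O(\alpha^3)$. Using $\|A\|_{\mathrm{op}}^2=t$ and $U'(s)=O(\alpha|s|+|s|^3)$, we get
$$\frac{d^2}{d\beta^2}\log\mathbb Ee^{\beta H}=\operatorname{Var}_\beta H\le2\sum_j\mathbb E_\beta U'(y_j)^2=O(t\alpha^3).$$
As $\mathbb EH=0$, integrating twice gives $\mathbb Ee^{2H}=O(1)$.

*Conclusion.* The remainder after the cubic Taylor polynomial of $e^H$ is at most $H^4(1+e^H)$. By Cauchy–Schwarz, its mean is $O(\sigma^4)$. Hence (16) gives
$$\log\mathbb Ee^H=\frac{\sigma^2}{12}+O(\alpha\sigma^2+\sigma^4)=\frac{t\alpha^4}{12}+O(Q+\alpha^2),$$
where we used $Q\le t\alpha^3\le1$. Finally,
$$\frac k2\log(1-\alpha)=-t\Big(\frac{\alpha^2}2+\frac{\alpha^3}4+\frac{\alpha^4}6+O(\alpha^5)\Big).$$
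Since $t\alpha^5\le\alpha^2$, these two estimates and (15) show that the last three terms of (14) sum to
$$-t\Big(\frac{\alpha^2}4+\frac{\alpha^3}{12}+\frac{\alpha^4}{24}\Big)+O(Q+\alpha^2).\qquad\square$$

## 7. Proofs of the theorems

**Lemma 12.** *Suppose $t\ge Cn^{3/2}$ with $C$ sufficiently large, and let $1\le k\le n$. For uniform $A\in\mathcal H_k$, we have $\mathbb EQ(A)=O(\alpha^2)$.*

*Proof.* For $k=1$ we have $Q(A)\le t^{-2}$, so assume $k\ge2$. Fix $j\ne l$. Write
$$W=\langle a_j,a_l\rangle=W'+\xi,$$
where $\xi=\pm1$ is the contribution of the last row. The rows are exchangeable, so
$$\mathbb EW^4=k\,\mathbb E[\xi W^3]=k\,\mathbb E\big[\xi W'^3+3W'^2+3\xi W'+1\big].$$

Given $A_{k-1}$, the last row is uniform in $S(A_{k-1})$. If $A_{k-1}$ is good, Lemma 5(c) gives $|\mathbb E[\xi\mid A_{k-1}]|\le3\alpha$. By Proposition 10 with $k$ in place of $n$, the matrix $A_{k-1}$ is bad with probability at most $e^{-ct}\le k^{-3}$.

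Put $m=\|W\|_4+1\ge\|W'\|_4$. Since $k\alpha\le\sqrt k$ and $|W'|\le k$, we obtain
$$(m-1)^4\le3\sqrt k\,m^3+8km^2.$$
Thus $m=O(\sqrt k)$ and $\mathbb EK_{jl}^4=O(k^2/t^4)$. Sum over $j\ne l$. $\square$

**Proof of Theorem 1.** Let $1\le k<n$, and let $A$ be uniform in $\mathcal H_k$. Then
$$\frac{P_{k+1}}{P_k}=\mathbb E\,p(A).$$
For good $A$, Lemmas 5(a) and 11 give $p(A)/z_k=1+O(Q(A)+\alpha^2)$. Bad matrices have probability at most $e^{-ct}$ by Proposition 10, and for them $|p(A)/z_k-1|\le1/z_k\le t^k$. Using Lemma 12 and (1), we conclude that
$$\mathbb E\Big|\frac{p(A)}{z_k}-1\Big|=O(k^2/t^2). \tag{17}$$

Since $P_1=1$, multiplying over $k$ gives
$$P_n=2^{1-n}q^d\exp\left(-\sum_{k=1}^{n-1}\Big(\frac{k^2}{4t}+\frac{k^3}{12t^2}+\frac{k^4}{24t^3}\Big)+O\Big(\frac{n^3}{t^2}\Big)\right).$$
The theorem follows from
$$\sum_{k<n}k^2=\frac{n(n-1)(2n-1)}6,\qquad\sum_{k<n}k^3=\frac{n^4}4+O(n^3),\qquad\sum_{k<n}k^4=\frac{n^5}5+O(n^4).\qquad\square$$

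**Proof of Theorem 2.** The lower bound is (8). In the range of Theorem 1, the upper bound follows from that theorem. Otherwise $t=O(n^{3/2})$, so $B=O(n)$ and $n=O(n^3/t)$. Proposition 10 then gives $P_n\le2^{1-n}q^de^{O(n^3/t)}$. $\square$

**Proof of Theorem 3.** The first assertion follows from Lemma 6, which uses only (1).

For the second, let $\pi_k$ be the uniform measure on $\mathcal H_k$. One greedy step maps the measure with density $p/\mathbb E_{\pi_k}p$ with respect to $\pi_k$ exactly to $\pi_{k+1}$. By (17), one greedy step therefore maps $\pi_k$ to within total variation distance $O(k^2/t^2)$ of $\pi_{k+1}$. Here failure is treated as an absorbing state. Markov kernels do not increase total variation distance, so summing over $k<n$ proves the claim. $\square$

**A check on the constants.** The exact values
$$P_2=2^{-t}\binom t{t/2},\qquad P_3=4^{-t}\frac{t!}{((t/4)!)^4}$$
give, by Stirling's formula, $\log(N_{2,t}/M_{2,t})=-\frac1{4t}+O(t^{-3})$ and $\log(N_{3,t}/M_{3,t})=-\frac5{4t}+O(t^{-3})$. Both agree with Theorem 1. The identity $\frac{n(n-1)(2n-1)}{24}=\frac12\binom n3+\frac14\binom n2$ shows that Theorem 1 also recovers Davis's expansion.

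## References

1. W. Beckner, *Inequalities in Fourier analysis*, Ann. of Math. 102 (1975), 159–182.
2. H. J. Brascamp and E. H. Lieb, *On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems*, J. Funct. Anal. 22 (1976), 366–389.
3. E. Caizergues, F. Durand, M. Noy, É. de Panafieu and V. Ravelomanana, *Probability of a Condorcet winner for large electorates: an analytic combinatorics approach*, arXiv:2505.06028.
4. D. Davis, *Counting partial Hadamard matrices in the cubic regime*, arXiv:2603.30013.
5. W. de Launey and D. A. Levin, *A Fourier-analytic approach to counting partial Hadamard matrices*, Cryptogr. Commun. 2 (2010), 307–334.
6. A. Ferber, V. Jain and Y. Zhao, *On the number of Hadamard matrices via anti-concentration*, Combin. Probab. Comput. 31 (2022).
7. R. Hoberg and T. Rothvoss, *A Fourier-analytic approach for the discrepancy of random set systems*, SODA 2019.
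8. S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.
9. G. Kuperberg, S. Lovett and R. Peled, *Probabilistic existence of regular combinatorial structures*, Geom. Funct. Anal. 27 (2017), 919–972.
10. M. Ledoux, *The Concentration of Measure Phenomenon*, American Mathematical Society, 2001.
11. M. Opper and O. Winther, *Expectation consistent approximate inference*, J. Mach. Learn. Res. 6 (2005), 2177–2204.
12. G. Pisier, *Probabilistic methods in the geometry of Banach spaces*, Lecture Notes in Math. 1206, Springer, 1986, 167–241.
13. A. Rao and A. Yehudayoff, *Anti-concentration and the exact gap-Hamming problem*, arXiv:2201.01374.
14. C. Young, *An asymptotic form of the Hadamard conjecture*, arXiv:2612.12372.
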